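# Exact Solution and Relaxation Rate of the Jaynes–Cummings Model with Cavity Damping at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jaynes–Cummings model (JCM) with thermal photon loss and gain is solved for arbitrary initial state, temperature, detuning and atomic damping. The spectrum and resolvent of the Liouvillian are expressed through explicit entire functions, and the expansion in damped modes is proved to converge at every positive time. Exact series follow for the atomic inversion and the dipole moment. For the resonant model with cavity damping rate $\kappa$ and thermal photon number $\nu$, the slowest relaxation rate exceeds its zero-temperature value and is at most $\kappa\min\{1/2,(1+6\nu)/4\}$. This bound is sharp. The value $\kappa/2$ is attained at finite coupling if and only if $\nu>1/6$. At any fixed coupling the rate equals $\kappa/2$ exactly above a finite temperature.

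## 1 Introduction

The JCM [1] in a leaky cavity is the basic model of cavity quantum electrodynamics. Kuang, Chen and Ge [2] pointed out that it had no known analytic solution for general initial states and temperatures. They obtained a solvable substitute by coupling the reservoir to the Jaynes–Cummings Hamiltonian itself, and found a damping that grows linearly with temperature. Their dissipator $-\gamma[H,[H,\rho]]$ conserves the energy distribution, so no photon leaves the cavity and the system never thermalizes. In this paper we return to the original problem, with true photon loss and gain.

At zero temperature that problem is well understood, because the Liouvillian is triangular in the excitation number. Solutions were given by Agarwal and Puri [3], Daeubler *et al.* [4], Briegel and Englert [5], van Wonderen [6] and Torres [7]. More recently Suttorp [8] found a complete eigenmode expansion of the population sector, and Coane and Iachello [9] derived the spectrum from supersymmetry.

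Thermal gain destroys the triangular form. The closest earlier work at finite temperature consists of the continued fractions of Cirac, Ritsch and Zoller [10] and the vector recurrences in the damping basis of [5]. Continued fractions also describe the one-atom laser [11,12], and Hartmann [13] has recently used them for steady states and spectra of few-atom lasers. Relaxation rates have been obtained in the secular approximation [14] and from reduced atomic equations [15].

We take the damping basis and the use of continued fractions from these works. We observe that in this basis all off-diagonal blocks of the Liouvillian have rank one. To our knowledge the consequences drawn here are new: a closed scalar solution in every coherence sector, a convergent mode expansion at finite temperature, and sharp results on the relaxation rate without any perturbative approximation.

Sec. 2 solves the master equation. Sec. 3 applies the solution to the atom and the field. Sec. 4 treats the approach to equilibrium, and Sec. 5 contains concluding remarks.

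## 2 Master Equation and its Analytic Solution

### 2.1 The master equation in the damping basis

We set $\hbar=\kappa=1$ and write $\sigma_e=|e\rangle\langle e|$, $\sigma_g=|g\rangle\langle g|$, $V=\sigma_+a+\sigma_-a^\dagger$ and $N=a^\dagger a+\sigma_e$. In the frame rotating at the cavity frequency,

$$\dot\rho=-i[\Delta\sigma_e+\lambda V,\rho]+\big\{(\nu+1)\mathcal D[a]+\nu\mathcal D[a^\dagger]+\gamma_\downarrow\mathcal D[\sigma_-]+\gamma_\uparrow\mathcal D[\sigma_+]+\gamma_\phi\mathcal D[\sigma_e]\big\}\rho ,\tag{2.1}$$

where $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. We assume $\lambda,\nu>0$. The detuning $\Delta$ and the nonnegative atomic rates are arbitrary. Put $\gamma_1=\gamma_\downarrow+\gamma_\uparrow$ and $\gamma_2=(\gamma_1+\gamma_\phi)/2$.

Let $\rho_{\rm th}\propto[\nu/(\nu+1)]^N$ be the Gibbs state, and let $\mathcal H$ be the Hilbert space of observables with $\langle X,Y\rangle={\rm Tr}\,\rho_{\rm th}X^\dagger Y$. The damping basis [5] is defined by

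$$\sum_{m,n}\frac{u^mv^n}{m!\,n!}E_{mn}=e^{-\nu uv}e^{ua^\dagger}e^{va}.\tag{2.2}$$

The operators $\tau E_{mn}$, with $\tau\in\{\sigma_e,\sigma_g,\sigma_-,\sigma_+\}$, form an orthogonal basis of $\mathcal H$ [16]. Their squared norms are ${\rm Tr}(\rho_{\rm th}\tau^\dagger\tau)\,m!\,n!\,(\nu+1)^m\nu^n$. We call $d=m+n$ the degree. The Heisenberg generator of (2.1) is

$$L=-\Theta+U,\qquad U=i\lambda K+L_A .\tag{2.3}$$

Here $\Theta=d/2$ is the cavity damping and $L_A$ is the bounded atomic part. The operator $K=[V,\cdot\,]$ is symmetric, since $V$ commutes with $\rho_{\rm th}$.

Differentiating (2.2) gives

$$aE_{mn}=E_{m,n+1}+(\nu+1)mE_{m-1,n},\qquad E_{mn}a=E_{m,n+1}+\nu mE_{m-1,n},$$

together with the adjoint relations. With $Z=(\nu+1)\sigma_e-\nu\sigma_g$ it follows that

$$\begin{aligned}
K\sigma_eE_{mn}&=\sigma_-E_{m+1,n}-\sigma_+E_{m,n+1}+\nu(n\sigma_-E_{m,n-1}-m\sigma_+E_{m-1,n}),\\
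K\sigma_gE_{mn}&=-\sigma_-E_{m+1,n}+\sigma_+E_{m,n+1}-(\nu+1)(n\sigma_-E_{m,n-1}-m\sigma_+E_{m-1,n}),\\
K\sigma_-E_{mn}&=\sigma_zE_{m,n+1}+mZE_{m-1,n},\\
K\sigma_+E_{mn}&=-\sigma_zE_{m+1,n}-nZE_{m,n-1}.
\end{aligned}\tag{2.4}$$

The sectors $[N,X]=-kX$ are invariant under $L$. We take $k\ge0$, since the others follow by Hermitian conjugation. Each sector splits into levels $\ell=0,1,\dots$ of degree $k-1+\ell$. Let $X_\ell$ be the column of coefficients of $X$ on level $\ell$, and put $h=(1,-1)^T$. Then (2.4) reads

$$[(s-L)X]_\ell=M_\ell X_\ell-i\lambda\,hh^TX_{\ell-1}-i\lambda\,p_\ell q_{\ell+1}^TX_{\ell+1}.\tag{2.5}$$

Both off-diagonal blocks have rank one. The data are listed below, with $\zeta=s+(k-1+\ell)/2$, $\eta=\zeta+\gamma_2$, and ${\rm adj}$ denoting the adjugate matrix.

| | $\ell=2j$ | $\ell=2j+1$ |
|---|---|---|
| basis | $\sigma_-E_{j,j+k-1},\ \sigma_+E_{j-1,j+k}$ | $\sigma_eE_{j,j+k},\ \sigma_gE_{j,j+k}$ |
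| $p_\ell^T$ | $(j+k,\,-j)$ | $(\nu+1,\,-\nu)$ |
| $q_\ell^T$ | $(j,\,-j-k)$ | $(\nu,\,-\nu-1)$ |
| $M_\ell$ | ${\rm diag}(\eta+i\Delta,\ \eta-i\Delta)$ | $\zeta+(\gamma_\downarrow,-\gamma_\uparrow)^Th^T$ |
| $w_\ell=h^Tp_\ell=h^Tq_\ell$ | $\ell+k$ | $2\nu+1$ |
| $\delta_\ell=(1,1)p_\ell$ | $k$ | $1$ |
| $A_\ell=h^T{\rm adj}(M_\ell)h$ | $2\eta$ | $2\zeta$ |
| $B_\ell=h^T{\rm adj}(M_\ell)p_\ell$ | $w_\ell\eta-ik\Delta$ | $w_\ell\zeta$ |
| $C_\ell=q_\ell^T{\rm adj}(M_\ell)h$ | $w_\ell\eta+ik\Delta$ | $w_\ell\zeta+\gamma_\downarrow-\gamma_\uparrow$ |
| $D_\ell=\det M_\ell$ | $\eta^2+\Delta^2$ | $\zeta(\zeta+\gamma_1)$ |

Level $0$ is absent for $k=0$. For $k\ge1$ it has only its first component, so there $h=1$, $p_0=k$ and $M_0=s+(k-1)/2+\gamma_2+i\Delta$.

The two blocks of $K$ joining levels $\ell$ and $\ell+1$ are adjoints of each other. Their product is $w_{\ell+1}p_\ell h^T$, so their squared norm is $w_\ell w_{\ell+1}$. Hence, uniformly in $k$,

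$$\|UX\|\le c\,\|(\Theta+1)^{1/2}X\| .\tag{2.6}$$

Therefore $L$, on the domain of $\Theta$, has compact resolvent and generates an analytic semigroup [17].

This semigroup determines the density operator. Call $\rho(0)$ *admissible* if $Y_0=\rho(0)\rho_{\rm th}^{-1}\in\mathcal H$. Coherent states and states with finitely many photons are admissible. For such states

$$\langle X\rangle_t=\langle Y_0,e^{tL}X\rangle,\qquad \rho(t)=\sum_{X=\tau E_{mn}}\frac{\langle X\rangle_t}{\|X\|^2}\,\rho_{\rm th}X^\dagger .\tag{2.7}$$

To see this, let $X$ in the first formula run over the number-basis dyads. This gives a bounded solution of the matrix-element form of (2.1), and bounded solutions are unique. Indeed, an element with at most $n$ excitations is coupled to elements with at most $n+1$, with total strength at most $c'(n+1)$. After $r$ iterations of the integral equation, the difference of two solutions is at most a constant times $\binom{n+r}{r}(c't)^r$. This tends to zero for $c't<1$, and the step can be repeated.

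The series in (2.7) converges in trace norm because $\|\rho_{\rm th}Y^\dagger\|_1\le\|Y\|$. Every state is a trace-norm limit of its photon-number truncations, and the evolution is contractive. Thus (2.7) fixes the solution for all initial states.

### 2.2 Spectrum and resolvent

Fix $k$ and put $\mu=4s+2(k-1)+\gamma_1+2\gamma_2+4\lambda^2(2\nu+1)$. For $\ell\ge1$ define

$$\begin{pmatrix}Q_\ell(s)\\P_\ell(s)\end{pmatrix}=\lim_{n\to\infty}\frac{4^n}{(n!)^2\,n^{\mu}}\,T_\ell T_{\ell+1}\cdots T_n\begin{pmatrix}1\\0\end{pmatrix},\qquad T_\ell=\begin{pmatrix}D_\ell&\lambda^2B_\ell\\C_\ell&\lambda^2\delta_\ell^2\end{pmatrix}.\tag{2.8}$$

This is an analogue of Gauss's product for the reciprocal gamma function. The ratio $\Phi_\ell=P_\ell/Q_\ell$ is a scalar continued fraction. We also need a finite one, $\Psi_\ell$:

$$\Phi_\ell=\frac{C_\ell+\lambda^2\delta_\ell^2\Phi_{\ell+1}}{D_\ell+\lambda^2B_\ell\Phi_{\ell+1}},\qquad \Psi_\ell=\frac{B_\ell+\lambda^2\delta_\ell^2\Psi_{\ell-1}}{D_\ell+\lambda^2C_\ell\Psi_{\ell-1}} .\tag{2.9}$$

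Here $\Psi_{-1}=0$, and $\Psi_0=k/M_0$ is read as zero for $k=0$.

**Theorem 1.** *The limits (2.8) exist locally uniformly and are entire in $s$. The eigenvalues of $L$ in sector $k$, with their algebraic multiplicities, are the zeros of*

$$\Xi_0=Q_1,\qquad \Xi_k=M_0Q_1+\lambda^2kP_1\quad(k\ge1).\tag{2.10}$$

*If $Y$ lies on level $\ell$, then $X=(s-L)^{-1}Y$ is given, as a meromorphic function of $s$, by*

$$\begin{aligned}
X_\ell&=\big(M_\ell+\lambda^2\Phi_{\ell+1}p_\ell h^T+\lambda^2\Psi_{\ell-1}hq_\ell^T\big)^{-1}Y_\ell,\\
X_n&=(i\lambda)^{n-\ell}A_{\ell+1}\cdots A_{n-1}\,\frac{Q_{n+1}{\rm adj}(M_n)h-\lambda^2\delta_nP_{n+1}(1,1)^T}{Q_{\ell+1}}\;h^TX_\ell &&(n>\ell),\\
X_n&=i\lambda\big(M_n+\lambda^2\Psi_{n-1}hq_n^T\big)^{-1}p_n\,q_{n+1}^TX_{n+1}&&(n<\ell).
\end{aligned}\tag{2.11}$$

*Proof.* First cut (2.5) off after a finite number of levels. Eliminating levels from the top replaces $M_\ell$ by $S_\ell=M_\ell+\lambda^2\Phi_{\ell+1}p_\ell h^T$, where $\Phi_\ell=q_\ell^TS_\ell^{-1}h$. Direct calculation gives

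$$\det S_\ell=D_\ell+\lambda^2B_\ell\Phi_{\ell+1},\qquad {\rm adj}(S_\ell)h={\rm adj}(M_\ell)h-\lambda^2\delta_\ell\Phi_{\ell+1}(1,1)^T .$$

These identities yield the first recurrence in (2.9). They also show that the upper entry of $T_\ell\cdots T_n(1,0)^T$ is the determinant of $s-L$ on levels $\ell,\dots,n$. Eliminating from the bottom replaces $M_\ell$ by $M_\ell+\lambda^2\Psi_{\ell-1}hq_\ell^T$ and yields the second recurrence.

Back substitution gives (2.11) for the truncated system. The second line of (2.11) telescopes because $h^TS_n^{-1}h=A_nQ_{n+1}/Q_n$.

Now let $s$ lie in a compact set and take $\ell$ large. The determinant on levels $\ell,\dots,n$ equals $\prod_{r=\ell}^n(D_r+\lambda^2C_r\Psi_{r-1})$, with the recurrence restarted at $\Psi_{\ell-1}=0$. Both $B_r/D_r$ and $C_r/D_r$ equal $2+O(1/r)$ for even $r$, and $2(2\nu+1)/r+O(r^{-2})$ for odd $r$. By induction $\Psi_r=(B_r/D_r)[1+O(1/r)]$. Thus, for $r>\ell$,

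$$D_r+\lambda^2C_r\Psi_{r-1}=\frac{r^2}{4}\Big[1+\frac{\mu+(-1)^r(2\gamma_2-\gamma_1)}{r}+O(r^{-2})\Big].$$

So the limit $Q_\ell$ exists uniformly and has no zero on the compact set. The lower entries converge because $\lambda^2B_\ell P_{\ell+1}=Q_\ell-D_\ell Q_{\ell+1}$. Multiplying by finitely many $T_r$ covers all smaller $\ell$.

By (2.6), the part of $U$ discarded by a truncation at level $n$ has norm $O(n^{-1/2})$ relative to $\Theta+1$. The truncated resolvents therefore converge in norm [17], and (2.11) passes to the limit. For large $\ell$, the ratio $\Xi_k/Q_\ell$ is the determinant of the Schur complement of $s-L$ on the levels below $\ell$, so $\Xi_k\not\equiv0$. The same argument applies to each $Q_\ell$. Hurwitz's theorem and convergence of the spectral projections identify the zeros with the eigenvalues, including multiplicities. ∎

### 2.3 Expansion in damped modes

Since $L$ is not normal, convergence of its mode expansion needs proof.

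**Theorem 2.** *In each sector there are a constant $c_k$ and numbers $R_j\to\infty$ such that, for all $t>0$,*

$$\Big\|e^{tL}-\sum_{\Xi_k(s_i)=0,\ {\rm Re}\,s_i>-R_j}\operatorname*{Res}_{s=s_i}e^{st}(s-L)^{-1}\Big\|\le(1+t^{-1})\,e^{-tR_j+c_k\sqrt{R_j}} .\tag{2.12}$$

*Proof.* We use the artificial-gap method of Markus and Matsaev [18]. Let $b$ be the distance from $-s$ to $[0,\infty)$. By (2.6),

$$\|U(s+\Theta)^{-1}\|^2\le c^2\big[b^{-1}+(1+|s|)b^{-2}\big].\tag{2.13}$$

Choose $c_1\ge1$ with $c^2(c_1^{-1}+c_1^{-2})\le1/4$. The Neumann series then gives

$$\|(s-L)^{-1}\|\le2/b\qquad\text{whenever } b\ge c_1\sqrt{1+|s|}.\tag{2.14}$$

Take $R$ large and put $\varrho=c_1\sqrt R$. Let $\mathcal P$ project onto the eigenvalues of $\Theta$ within $60\varrho$ of $R$. Within the sector its rank is $r=O(\sqrt R)$. Put $L'=L-120\varrho\mathcal P$.

On the disc $|s+R|\le30\varrho$, the point $-s$ is at least $30\varrho$ away from the spectrum of $\Theta+120\varrho\mathcal P$. The estimate (2.13) with this distance gives $\|(s-L')^{-1}\|\le1/(15\varrho)$. Therefore

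$$s-L=(1-F)(s-L'),\qquad F=120\varrho\,\mathcal P(s-L')^{-1},\qquad\|F\|\le8 .$$

The analytic function $f=\det(1-F)$ satisfies $|f|\le9^r$ and $\|(1-F)^{-1}\|\le9^r/|f|$. At $s_0=-R+2i\varrho$ we have $(1-F)^{-1}=1+120\varrho\mathcal P(s_0-L)^{-1}$, so (2.14) gives $|f(s_0)|\ge121^{-r}$.

Cartan's lemma [19] states the following. Suppose $f$ is analytic and $|f/f(s_0)|\le M$ in a disc of radius $2e\varrho'$ about $s_0$. Then $|f/f(s_0)|\ge M^{-H(\epsilon)}$ in the disc of radius $\varrho'$, outside discs whose radii sum to at most $\epsilon\varrho'$. The exponent $H$ depends only on $\epsilon$.

Apply it with $\varrho'=5\varrho$ and $\epsilon=1/(10c_1)$. Some segment ${\rm Re}\,s=-R'$, $|{\rm Im}\,s|\le2\varrho$, with $|R'-R|\le\sqrt R$, misses all exceptional discs. On it $\|(s-L)^{-1}\|\le e^{O(\sqrt R)}$. Continue the segment by two rays in the directions $-1\pm i$, on which (2.14) holds. Moving the inverse Laplace contour onto this curve gives (2.12). ∎

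Equations (2.7), (2.11) and (2.12) are the solution of (2.1). Below, $\sum{\rm Res}$ means the limit of the partial sums in (2.12).

## 3 Dynamical Properties of the Atom and the Field

### 3.1 Atomic inversion and dipole moment

As in [2], let the atom start in $|e\rangle$ and the field in a coherent state $|z\rangle$. From (2.2),

$$\langle z|E_{j,j+k}|z\rangle=z^k(-\nu)^jj!\,L_j^{(k)}(|z|^2/\nu),$$

where $L_j^{(k)}$ is a Laguerre polynomial. Only the first components of the odd levels have nonzero initial averages.

The observable $\sigma_z$ is the vector $h$ on level $1$ of sector $0$, and $\sigma_-$ spans level $0$ of sector $1$. Inserting them in (2.11) gives, for every $t>0$,

$$\langle\sigma_z\rangle_t=\sum{\rm Res}\;e^{st}\frac{F_0(s)}{\Xi_0(s)},\qquad \langle\sigma_-\rangle_t=i\lambda z\sum{\rm Res}\;e^{st}\frac{F_1(s)}{\Xi_1(s)},\tag{3.1}$$

where, with $(x)_j$ the rising factorial,

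$$\begin{aligned}F_k(s)=\sum_{j=0}^\infty&(4\lambda^2\nu)^jj!\,\Big(s+\frac k2\Big)_j\Big(s+\frac{k+1}2+\gamma_2\Big)_jL_j^{(k)}\Big(\frac{|z|^2}\nu\Big)\\&\times\Big[\Big(s+j+\frac k2+\gamma_\uparrow-\gamma_\downarrow\Big)Q_{2j+2}-\lambda^2P_{2j+2}\Big].\end{aligned}\tag{3.2}$$

The series is the expansion of an inner product in $\mathcal H$. It therefore converges locally uniformly off the spectrum, and everywhere by the maximum principle. A simple zero $s_i$ contributes $e^{s_it}F_k(s_i)/\Xi_k'(s_i)$ to the sum of residues.

The atomic density operator has eigenvalues $\frac12\big(1\pm\sqrt{\langle\sigma_z\rangle^2+4|\langle\sigma_-\rangle|^2}\big)$, so (3.1) also gives the atomic entropy.

### 3.2 Photon statistics and squeezing

A field operator $E_{j,j+k}$ is the vector $(1,1)^T$ on level $2j+1$, so (2.11) applies to it directly. The Mandel parameter follows from $a^\dagger a=E_{11}+\nu$ and $a^{\dagger2}a^2=E_{22}+4\nu E_{11}+2\nu^2$. Quadrature squeezing requires in addition $a=E_{01}$ and $a^2=E_{02}$. Thus only the zeros of $\Xi_0$, $\Xi_1$ and $\Xi_2$ enter these quantities. The photon-number distribution is the $k=0$ part of (2.7).

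## 4 Relaxation to Thermal Equilibrium

We now take the resonant model with cavity damping only, so that $\Delta=\gamma_\downarrow=\gamma_\uparrow=\gamma_\phi=0$. Call $x=-{\rm Re}\,s$ the *rate* of an eigenvalue $s$. Let $\Gamma$ be the smallest rate on the invariant subspace orthogonal to the identity.

By (2.7), $\|\rho(t)-\rho_{\rm th}\|_1=O(e^{-xt})$ for every $x<\Gamma$ and every admissible state. No $x>\Gamma$ works for all such states, because the number-basis dyads span a dense subspace of $\mathcal H$. At zero temperature the known spectrum [5,7] gives the rate

$$\Gamma_0(\lambda)=\tfrac14-{\rm Re}\sqrt{\tfrac1{16}-\lambda^2}.$$

**Theorem 3.** *Let $\lambda,\nu>0$ and $G=\lambda^2(2\nu+1)$.*

*(a) For all couplings and temperatures,*

$$\max\Big\{\Gamma_0(\lambda),\ \frac{2G}{1+8G}\Big\}<\Gamma\le\min\Big\{\frac12,\ \frac{1+6\nu}4\Big\}.\tag{4.1}$$

*(b) If $G\le1/16$, then $\Gamma$ is the smallest positive root of $x=\lambda^2\Phi_1(-x)$ in sector $1$, and $\Gamma\le\Gamma_0(\sqrt G)$.*

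*(c) As $\lambda\to\infty$ at fixed $\nu$, the rate $\Gamma$ tends to the upper bound in (4.1).*

*(d) If $\nu\le1/6$, then $\Gamma<1/2$ for every $\lambda$. For each $\nu_0>1/6$ there is a $G_0$ such that $\Gamma=1/2$ exactly whenever $\nu\ge\nu_0$ and $G\ge G_0$.*

### 4.1 The eigenvalue equations

An eigenvector $X$ satisfies $x\|X\|^2=\langle X,\Theta X\rangle$. Sectors with $|k|\ge2$ have $\Theta\ge1/2$, so only $k=0,1$ can have rates below $1/2$. From now on we label levels by their degree $d$ and remove the identity. Degree $0$ is then one-dimensional in both sectors.

Let $u_d$ and $v_d$ be unit vectors along $h$ and $p$ on the level of degree $d$. The orthogonal projectors onto them are $hq^T/w$ and $ph^T/w$. The trace of their product is $1-\varepsilon_d$, where $\varepsilon_d=\delta^2/w^2$ on that level.

Put $\alpha_d=\langle v_d,X_d\rangle$, $\beta_d=\langle u_d,X_d\rangle$ and $\zeta_d=s+d/2$. With suitable phases, $\langle u_d,v_d\rangle=\sqrt{1-\varepsilon_d}$ and (2.5) becomes

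$$\zeta_dX_d=\sqrt G\,\big(r_{d-1}\alpha_{d-1}u_d-r_d\beta_{d+1}v_d\big),\qquad r_{-1}=0 .\tag{4.2}$$

Writing $\varepsilon=(2\nu+1)^{-2}$, the coefficients are:

| | $r_0^2,r_1^2,r_2^2,\dots$ | $\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4,\dots$ |
|---|---|---|
| $k=0$ | $2,2,4,4,6,6,\dots$ | $0,\varepsilon,0,\varepsilon,\dots$ |
| $k=1$ | $1,3,3,5,5,7,\dots$ | $\varepsilon,\frac19,\varepsilon,\frac1{25},\dots$ |

The relation $x\|X\|^2=\langle X,\Theta X\rangle$ takes the form

$$(1-2x)\|X\|^2=|\alpha_0|^2-\sum_{d\ge2}(d-1)\|X_d\|^2 .\tag{4.3}$$

The parity $J=(-1)^d$ commutes with $\Theta$ and anticommutes with $K$. Thus $JL$ is symmetric, and

$$\langle X,JX\rangle=0\qquad\text{for every nonreal eigenvalue.}\tag{4.4}$$

For real $s=-x$ with $0\le x<1/2$, the operator $s-L$ restricted to degrees $d\ge1$ has positive real part and is invertible. Let $\varphi_d$ be $\Phi/w$ on degree $d$. By (2.9), $-x$ is an eigenvalue exactly when

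$$x=Gr_0^2\varphi_1,\qquad\varphi_d=\frac{\varepsilon_d}{\zeta_d}+\frac{1-\varepsilon_d}{\zeta_d+Gr_d^2\varphi_{d+1}} .\tag{4.5}$$

All $\varphi_d$ with $d\ge1$ are positive, and $\varphi_d<1/\zeta_d$. In particular $x=0$ is not a solution.

### 4.2 Lower bounds and weak coupling

*Nonreal eigenvalues.* By (4.4), half of $\|X\|^2$ lies on odd degrees, so $x\ge1/4$. Equality would force $X=X_0+X_1$. Equation (4.2) for $d=2$ would then give $\alpha_1=0$, and its $v_1$ component for $d=1$ would give $\alpha_0=0$. This contradicts (4.4). Hence $x>1/4$, which exceeds both lower bounds in (4.1).

*Real eigenvalues, $k=0$.* For $x<1/2$, (4.5) gives $x>2G/(\zeta_1+2G/\zeta_2)$. This simplifies to $x(1-x)>4G$, so $x>4G$.

If $x\le\Gamma_0(\sqrt G)$, then $G\ge x(\frac12-x)$. Together with $x(1-x)>4G$ this forces $x>1/3$, which is impossible. Hence $x>\Gamma_0(\sqrt G)\ge\Gamma_0(\lambda)$.

*Real eigenvalues, $k=1$.* We may suppose $x\le1/4$. From (4.5),

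$$x>\frac{\varepsilon G}{\zeta_1}+\frac{(1-\varepsilon)G}{\zeta_1+3G/\zeta_2}\ge\frac{G}{\frac12+4G},\tag{4.6}$$

which is the second lower bound.

Suppose that $x\le\Gamma_0(\lambda)$. With $w=2\nu+1$ this implies $G\ge wx\zeta_1$. The middle expression in (4.6) increases with $G$, and $3x/\zeta_2\le1$. It is therefore at least

$$x\Big[\frac1w+\frac{w-1/w}{1+w}\Big]=x,$$

a contradiction. This proves the left side of (4.1).

For $G\le1/16$ and $k=1$, the function $G\varphi_1-x$ is positive at $x=0$. It is negative at $x=\Gamma_0(\sqrt G)$, because $\varphi_1<1/\zeta_1$. So it has a root below $\Gamma_0(\sqrt G)\le1/4$. The nonreal eigenvalues and those with $k=0$ have larger rates. This proves (b).

### 4.3 The upper bound

Since $KV=0$ and $V$ has degree one, $LV=-V/2$. Hence $\Gamma\le1/2$. It remains to treat $\nu\le1/6$. We work in sector $1$ and put $\Gamma_*=(1+6\nu)/4$ and $\chi=(1+2\nu)/4$.

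*No nonreal eigenvalue has its rate in $[\Gamma_*,1/2]$.* Let $\Pi$ project onto the span of $|g,0\rangle\langle e,0|$ and $|g,0\rangle\langle g,1|$. It commutes with $K$ and $J$. The two dyads have parities $+1$ and $-1$, and mean values of $\Theta$ equal to $\nu$ and $2\nu+\frac12$. Therefore $\Pi\Theta\Pi=(\Gamma_*-\chi J)\Pi$.

Write the eigenvector as $X'+X''$ with $X'=\Pi X$. The real part of the inner product of the eigenvalue equation with $X''-X'$ gives

$$\langle X'',(\Theta-x)X''\rangle=\langle X',(\Theta-x)X'\rangle.$$

By (4.4) this becomes

$$\langle X'',(\Theta-\chi J-x)X''\rangle=(\Gamma_*-x)\|X'\|^2 .\tag{4.7}$$

On odd degrees $\Theta-\chi J>1/2$. On even degrees $\Theta\ge1$ orthogonally to $\sigma_-$. The normalized squared overlap of $\sigma_-$ with $|g,0\rangle\langle e,0|$ is $1/(\nu+1)$. On the even part of the range of $1-\Pi$ we therefore have

$$\Theta-\chi J\ge\frac1{\nu+1}-\chi\ge\frac67-\frac13>\frac12 .$$

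If $\Gamma_*\le x\le1/2$, then (4.7) forces $X''=0$, and $\Theta X'$ must lie in the range of $\Pi$. But $\Theta$ maps the two dyads to operators containing $|g,1\rangle\langle e,1|$ and $|g,1\rangle\langle g,2|$ respectively. So $X'=0$ as well, which proves the claim.

*The point $s=-1/2$ is not an eigenvalue in this sector.* There $\zeta_1=0$. Since $u_1$ and $v_1$ are independent, (4.2) gives $\alpha_0=0$. Then (4.3) gives $X_d=0$ for $d\ge2$. Finally (4.2) for $d=0,2$ gives $\beta_1=\alpha_1=0$, so $X=0$.

*Continuation in the coupling.* By (2.14), the eigenvalues with $x\le1/2$ stay in a bounded region, locally uniformly in $G$. They depend continuously on $G$ [17].

Consider the values of $G$ for which a real eigenvalue lies in $[-\frac12,0]$. This set is nonempty by (b) and closed by continuity. It is bounded because (4.5) gives $x\ge2\varepsilon G$. Let $G_c$ be its maximum, and let $x_c<1/2$ be the rate of such an eigenvalue at $G_c$.

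For $G$ slightly above $G_c$ there is an eigenvalue near $-x_c$. It must be nonreal, so its rate is below $\Gamma_*$. Hence $x_c\le\Gamma_*$. For all $G>G_c$ no eigenvalue lies on the line ${\rm Re}\,s=-\Gamma_*$. The number of eigenvalues to its right is then constant and positive, so $\Gamma<\Gamma_*$.

For $G\le G_c$, induction on the truncations of (4.5) shows that $\varphi_d$ is nonincreasing and $G\varphi_d$ is nondecreasing in $G$. Hence $G\varphi_1-x$ is nonpositive at $x_c$, and it has a root in $(0,x_c]$.

In both cases $\Gamma\le\Gamma_*$ and $\Gamma<1/2$. This completes (a) and the first part of (d).

### 4.4 Strong coupling and high temperature

Take a sequence with $G\to\infty$ and $\nu\to\nu_\infty\in(0,\infty]$, together with eigenvectors in one sector whose rates satisfy $x<1/2$. We show that

$$\nu_\infty<\infty\qquad\text{and}\qquad\liminf x\ge(1+6\nu_\infty)/4 .\tag{4.8}$$

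Together with (a), this proves (c). It also proves the rest of (d), since (4.8) is impossible when $\nu_\infty>1/6$.

By (4.3) we may normalize $\alpha_0=1$, and then

$$\sum_{d\ge2}(d-1)\|X_d\|^2\le1 .\tag{4.9}$$

Equation (4.2) for $d=0,1$ shows that $\zeta_0\zeta_1/G$ is bounded. Hence $\zeta_0/\sqrt G$ and $\beta_1$ are bounded. The equation for $d=2$ then bounds $\alpha_1$.

Use orthonormal coordinates containing $u_d$, in which (4.2) depends continuously on $\varepsilon$. Pass to a subsequence along which $x$ tends to its lower limit and $\zeta_d/\sqrt G\to iy$ with $y$ real. We may also assume that $\alpha_1$, $\beta_1$ and the part of $X$ of degree $d\ge2$ converge, the last in norm by (4.9). The limits still satisfy (4.9).

*Finite $\nu_\infty$.* Here $X_1$ converges too. For $k=1$ it is determined by $\alpha_1$ and $\beta_1$, and for $k=0$ it equals $\beta_1u_1$. The limit $X$ is an eigenvector of $K$ with $\langle X,\Theta X\rangle\le(\lim x)\|X\|^2$.

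Now $K$ is diagonal in the dyads of dressed states. On a dyad with excitation numbers $n$ and $m$, the mean value of $\Theta$ is the usual secular rate $(\Lambda_n+\Lambda_m)/2$, where

$$\Lambda_0=\nu_\infty,\qquad\Lambda_n=(2\nu_\infty+1)n-\tfrac12\quad(n\ge1).$$

For $k=1$ the eigenvalues $\pm\sqrt n\pm\sqrt{n+1}$ of $K$ are simple. So $X$ is a single dyad, and $\lim x\ge(\Lambda_0+\Lambda_1)/2=(1+6\nu_\infty)/4$.

For $k=0$ and $y\ne0$, the eigenvalue $\pm2\sqrt n$ is simple. This gives $\lim x\ge\Lambda_1>1/2$, a contradiction.

For $k=0$ and $y=0$, (4.2) gives $\beta_2=1$ and $\beta_4=\alpha_2$. Then (4.9) forces $X_2=u_2$ and $X_4=0$. But $\alpha_2=\sqrt{1-\varepsilon}\ne0$, again a contradiction.

*Infinite $\nu_\infty$.* Now $\varepsilon\to0$. Put $\Omega=y^2$. We show that (4.9) fails in each of three cases.

(i) *$k=0$.* The limit of (4.2) gives

$$\beta_2=1-\frac\Omega2,\qquad|\beta_3|^2=\frac\Omega4\Big(2-\frac\Omega2\Big)^2,\qquad\beta_4=1-\Omega+\frac{\Omega^2}8 .$$

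The sum in (4.9) is therefore at least $1+\Omega(\Omega-2)(\Omega-4)/8+3\beta_4^2$. Outside $[2,4]$ the middle term is positive, except at $\Omega=0$, where $\beta_4=1$. On $[2,4]$ it is at least $-1/2$, while $3\beta_4^2\ge3/4$. So the sum exceeds $1$.

(ii) *$k=1$ and $y\ne0$.* The equations for $d=0,1$ give $\alpha_1=\beta_1=-iy$ and $\beta_2=(1-\Omega)/\sqrt3$. The two components of the equation for $d=2$ give

$$|\beta_3|^2=\Omega(4-\Omega)^2/8,\qquad\|X_2\|^2-|\beta_2|^2=(4-\Omega)^2/24.$$

Hence

$$\|X_2\|^2+2|\beta_3|^2=1+\tfrac18\Omega\,(2\Omega^2-13\Omega+24)>1,$$

since the quadratic has negative discriminant.

(iii) *$k=1$ and $y=0$.* The equations for $d=1,3,5$ give $\sqrt3\beta_2=1$, $\sqrt5\beta_4=\sqrt3\alpha_2$ and $\sqrt7\beta_6=\sqrt5\alpha_4$. For $\mathsf a,\mathsf b>0$, the Cauchy–Schwarz inequality gives

$$\mathsf a\|X_d\|^2+\mathsf b|\alpha_d|^2\ge\frac{\mathsf a(\mathsf a+\mathsf b)}{\mathsf a+\mathsf b\varepsilon_d}\,|\beta_d|^2 .$$

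Applying it first with $d=4$ and then with $d=2$ yields

$$\|X_2\|^2+3\|X_4\|^2+5\|X_6\|^2\ \ge\ \|X_2\|^2+\frac{207}{55}|\alpha_2|^2\ \ge\ \frac{131}{117}>1 .$$

This establishes (4.8) and completes the proof of Theorem 3. ∎

## 5 Conclusions

We have solved the JCM with true cavity damping for arbitrary temperature and initial state, the problem raised in [2]. The solution allows detuning, atomic decay, pumping and dephasing. The eigenvalues are the zeros of the entire functions (2.10), and the mode expansion converges at every positive time.

The temperature dependence differs qualitatively from that of the energy-conserving model of [2], whose damping grows without bound. In the resonant model a warm reservoir always gives a faster final approach to equilibrium than a reservoir at zero temperature. The rate, however, cannot exceed $\kappa\min\{1/2,(1+6\nu)/4\}$. At every fixed coupling it reaches $\kappa/2$ at a finite temperature and keeps that value at all sufficiently high temperatures.

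Three limitations remain. Theorem 3 assumes resonance and no direct atomic damping. The constant $G_0$ comes from a compactness argument and is not explicit. The double commutator of [2] is a different dissipator and is not included in (2.1).
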